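\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{example}[defi]{Example}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\disc}{\mathrm{disc}}

\title{Hopf-Galois module structure of cubic and quartic fields:\\ freeness holds for a positive proportion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
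\maketitle

\begin{abstract}
For every number field $L$ of degree $3$ or $4$ and every Hopf-Galois structure $H$ on $L/\Q$, we determine when the ring of integers $\OO_L$ is locally free, and when it is free, over its associated order $\A_H$. No normality or tameness is assumed. We then prove that, when fields are ordered by discriminant, $\OO_L$ is $\A_H$-free for a positive proportion of complex cubic fields and for a positive proportion of quartic fields of each signature. In each of these families a positive proportion is locally free but not free. For totally real cubic fields and dihedral quartic fields freeness has density zero, and we find the exact order of growth. The free fields are built from units, by a construction that also works in every odd prime degree.
\end{abstract}

\noindent\textbf{\textit{MSC---}} 11R33, 11R45, 11R16, 16T05.

\section{Introduction}

Let $L/\Q$ be a Galois extension with group $G$. The central question of Galois module theory is whether the ring of integers $\OO_L$ is generated by one element under $\Z[G]$ or, if there is wild ramification, under the largest order of $\Q[G]$ that preserves $\OO_L$. Leopoldt \cite{leopoldt} proved that such a generator exists whenever $G$ is abelian, and Taylor \cite{taylor} determined the stable class of $\OO_L$ for all tame extensions. These theorems concern normal fields, which have density zero among the fields of degree $3$ or $4$.

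Hopf-Galois theory makes the question meaningful without normality. A Hopf-Galois structure on a number field $L$ consists of a cocommutative $\Q$-Hopf algebra $H$ and an $H$-module algebra structure on $L$ for which $L\otimes H\to\mathrm{End}_\Q(L)$ is bijective. Write $\Gamma=\mathrm{Gal}(\overline\Q/\Q)$ and let $\Omega$ be the set of embeddings of $L$ in $\overline\Q$. According to Greither and Pareigis \cite{gp}, the structures correspond to the regular subgroups $N\subseteq\mathrm{Perm}(\Omega)$ normalized by $\Gamma$, through $H=\overline\Q[N]^\Gamma$. One then asks whether $\OO_L$ is free over the associated order
$$\A_H=\{h\in H\mid h\cdot\OO_L\subseteq\OO_L\}$$
(see \cite{childsbook}). Every field of degree at most $4$ has a Hopf-Galois structure, so in these degrees the question concerns all number fields. Quadratic fields are covered by Leopoldt's theorem. In degree $n\geq5$ no transposition normalizes a regular subgroup, and Malle's conjecture \cite{malle} predicts that Hopf-Galois fields have density zero.

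The global answers known so far treat special families. Truman dealt with tame biquadratic extensions \cite{truman12} and with tame radical extensions of prime degree \cite{truman20}. Gil-Mu\~noz and Rio \cite{gilrio} settled all quartic Galois extensions of $\Q$ in terms of generalized Pell equations. Gil-Mu\~noz later studied some radical extensions \cite{gilkummer} and the cubic orders $\Z[\theta]$ with $\theta$ a root of a trinomial $x^3-ax+b$ \cite{gilcubic}. On the local side, there are results for primes not dividing the degree \cite{truman11} and for $p$-adic extensions of degree $p$ \cite{gildihedral}, which cover the wild primes of cubic fields. As far as we know, no criterion was available for a general cubic or quartic field, and it was not known whether freeness is rare or common among them.

This paper answers both questions. Sections \ref{secres} and \ref{sechgs} introduce the product $\Phi$ of the non-trivial Lagrange resolvents, a form on $\OO_L/\Z$. In Sections \ref{seccubic} and \ref{secquartic} we prove that the local form of Leopoldt's theorem holds for \emph{every} cubic field, and for \emph{every} quartic field with its structure of type $C_2\times C_2$. For the remaining structures, which have type $C_4$, it fails in one explicit dyadic situation. Whenever it holds, $\OO_L$ is free exactly when the primitive part of $\Phi$ represents $\pm1$ (Theorems \ref{teocubic}, \ref{teolocal} and \ref{teoglobal}).

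This criterion asks for a certain ideal to be principal in a field that varies with $L$, so one might expect it to hold rarely, or its frequency to be out of reach. In Section \ref{secunits} we show that the units of that field always produce free extensions. In Section \ref{seccount} we deduce the main results: ordering by discriminant, \emph{$\OO_L$ is $\A_H$-free for a positive proportion of complex cubic fields and for a positive proportion of quartic fields of each signature} (Theorems \ref{teocomplex} and \ref{teoS4}). Among totally complex quartic fields of square-free discriminant the proportion is at least $1/3$. In contrast, the number of free fields of discriminant up to $X$ has order $X^{1/2}\log X$ for totally real cubic fields, and $X/\sqrt{\log X}$ for dihedral quartic fields. In each odd prime degree, and for each solvable Galois group of even order, we obtain as many free fields, up to a constant factor, as Malle's conjecture predicts for the total. Section \ref{secnotfree} shows that locally free rings that are not free also have positive proportion.

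All results are unconditional. We do not prove that the proportions converge when fields are ordered by discriminant, but we obtain exact densities after removing the wild prime from the discriminant (Theorems \ref{teocomplex} and \ref{teoexact}). The link between unit Kummer generators and normal integral bases goes back to Childs \cite{childs77}, in the case of unramified Galois extensions of prime degree. Our counts rely on theorems of Davenport and Heilbronn, Bhargava, Bhargava and Varma, and Fouvry and Kl\"uners, which are recalled in Section \ref{seccount}.

\section{Resolvents and Hopf-Galois module structure}\label{secres}

In this section $L$ has degree $n$ and the group $N$ is abelian of exponent $e$. For an \'etale $\Q$-algebra $F$ we write $\OO_F$ for its maximal order, $d_F$ for its discriminant and $\Nm$ for the norm.

\subsection{The resolvent form}

We regard the elements of $L$ as the $\Gamma$-equivariant functions $\Omega\to\overline\Q$. The action of $H$ is induced by $(\eta\cdot\beta)(\iota)=\beta(\eta^{-1}\iota)$. Fix $\iota\in\Omega$. For a character $\chi$ of $N$, put $(\beta|\chi)=\sum_{\eta\in N}\chi(\eta)\beta(\eta\iota)$. Then
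\begin{equation}\label{eqres}
(h\cdot\beta|\chi)=\chi(h)(\beta|\chi),\qquad \beta(\iota)=\frac1n\sum_\chi(\beta|\chi).
\end{equation}
The trivial character splits off a factor, $H=\Q\times F$, and the homomorphisms $F\to\overline\Q$ are the non-trivial characters. Correspondingly $L=\Q\oplus L^0$, where the space $L^0$ of elements of trace zero is free of rank one over $F$. We identify $L^0$ with $L/\Q$, so that $M=\OO_L/\Z$ is a lattice in $L^0$.

An element $\sigma\in\Gamma$ sends $(\beta|\chi)$ to $(\beta|\sigma\chi)$ times an $e$-th root of unity. Hence for $m\in L^0$ we may define $\alpha(m)\in F$ and $\Phi(m)\in\overline\Q$ by
$$\chi(\alpha(m))=(m|\chi)^e\quad(\chi\neq1),\qquad \Phi(m)=\prod_{\chi\neq1}(m|\chi).$$
For $f\in F$ we have $\alpha(f\cdot m)=f^e\alpha(m)$ and $\Phi(f\cdot m)=\Nm(f)\Phi(m)$. Moreover $\alpha(M)\subseteq\OO_F$.

Let $\Lambda\subset L$ be a lattice with a basis $1,\beta_2,\dots,\beta_n$, let $\Phi(m)\neq0$, and write $\Lambda/\Z=\mathfrak a\cdot m$ with $\mathfrak a$ a lattice in $F$. The square of the determinant of the character table is $\pm n^n$, and the resolvents of $1$ are $n,0,\dots,0$. Computing the square of $\det((\beta_j|\chi))_{\chi\ne1}$ in two ways, we get
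\begin{equation}\label{eqdisc}
n^{n-2}\disc(\Lambda)=\pm\Phi(m)^2\disc(\mathfrak a).
\end{equation}

\begin{defi}
As $\Phi$ is proportional to a norm form, its restriction to $M$ is $c\,\Phi_0$, with $\Phi_0$ a primitive integral form. We call $\gamma=|c|$ the content of $(L,H)$.
\end{defi}

The coefficients of $\Phi$ are algebraic integers, and $\Phi^2$ takes rational values by \eqref{eqdisc}. So $\gamma^2$ is a positive integer.

\subsection{Two lemmas on lattices}

Let $\OO$ be $\Z$ or a discrete valuation ring. We consider full $\OO$-lattices in a free module of rank one over an \'etale algebra over the fraction field. Such a lattice is called \emph{free} if it is free over its associated order, that is, its ring of multipliers. It cannot be free over any other order.

For a prime $p$, let $K$ be the completed maximal unramified extension of $\Q_p$ and $W$ its valuation ring. A $\Z_p$-lattice is free if and only if it becomes free over $W$. Indeed, associated orders commute with flat base change, invertibility descends along faithfully flat maps, and invertible modules over semilocal rings are free.

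Suppose that the algebra is a product $H_1\times H_2$, so that the module is $V_1\oplus V_2$. For a lattice $\Lambda$, let $\Lambda_i$ be its projection to $V_i$, let $R_i$ be the associated order of $\Lambda_i$, and put
$$\Lambda_i'=\Lambda\cap V_i,\qquad T=\Lambda/(\Lambda_1'\oplus\Lambda_2')\cong\Lambda_1/\Lambda_1'\cong\Lambda_2/\Lambda_2'.$$

\begin{lema}\label{lemglue}
\begin{itemize}
\item[1.] If $\Lambda$ is free, then its associated order projects onto $R_i$, each $\Lambda_i$ is free, and $R_i\Lambda_i'\subseteq\Lambda_i'$.
\item[2.] Assume that $T$ is a cyclic $\OO$-module, of order at most $4$ if $\OO=\Z$. If each $\Lambda_i$ is free and $R_i\Lambda_i'\subseteq\Lambda_i'$, then $\Lambda$ is free.
\end{itemize}
\end{lema}
\begin{proof}
The first part follows by projecting a generator. For the second, write $T\cong\OO/\mathfrak b$ and $\Lambda_i=R_i\beta_i$. Each $R_i$ acts on $T$ by scalars, so the image of $\beta_i$ generates $T$ over $\OO$. Under our hypotheses $\OO^\times\to(\OO/\mathfrak b)^\times$ is onto. After rescaling $\beta_1$ we may thus assume that both images agree. Then $\Lambda$ is generated by $(\beta_1,\beta_2)$ over the ring of pairs $(r_1,r_2)\in R_1\times R_2$ whose components act on $T$ by the same scalar.
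\end{proof}

The next lemma is classical.

\begin{lema}\label{lemtwo}
Let $\Lambda$ be a lattice of rank two over a discrete valuation ring with maximal ideal $\p$, and let $q_0$ be a primitive quadratic form on $\Lambda$ proportional to the norm. Then $\Lambda$ is free. A sublattice $\OO z+\p\Lambda$ with $z\in\Lambda\setminus\p\Lambda$ is stable under the associated order of $\Lambda$ if and only if $q_0(z)\in\p$.
\end{lema}
\begin{proof}
A primitive binary form takes a unit value $q_0(m)$. Write $\Lambda=R\cdot m$ with $R=\OO+\OO\omega$. The form $\Nm(x+y\omega)$ has integral coefficients, so $\omega$ is integral and $R$ is a ring. In the two-dimensional algebra $R/\p R$, a non-zero element spans an ideal exactly when its norm vanishes.
\end{proof}

\subsection{Freeness over the associated order}

From now on, $R\subseteq\OO_F$ denotes the associated order of $M$. The first part of the following result is due to Truman \cite{truman11}.

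\begin{pro}\label{probasic}
\begin{itemize}
\item[1.] If $p\nmid n$, then $\A_H\otimes\Z_p$ is the maximal order, and $\OO_L$ is free at $p$.
\item[2.] If some prime of $L$ over $p$ is unramified, then $p\nmid\gamma^2$.
\item[3.] If $\OO_L$ is locally free, then $m\in M$ generates $M$ over $R$ if and only if $\Phi_0(m)=\pm1$, and
\begin{equation}\label{eqgamma}
n^{n-2}|d_L|=\gamma^2\,[\OO_F:R]^2\,|d_F|.
\end{equation}
\item[4.] If $\OO_L$ is locally free and $n\leq4$, then $\OO_L$ is free if and only if $\Phi_0$ represents $1$ or $-1$.
\end{itemize}
\end{pro}
\begin{proof}
1. By Fourier inversion, an element of the maximal order of $H\otimes\Q_p$ is a combination of elements of $N$ with integral coefficients. So it preserves integral functions on $\Omega$.

2. The ring $\OO_L\otimes W$ contains the characteristic function of a point of $\Omega$, and its resolvents are roots of unity.

3. By Lemma \ref{lemglue}, $M\otimes\Z_p$ has a generator $m_p$ for every $p$. Since $\Phi_0(f\cdot m_p)=\Nm(f)\Phi_0(m_p)$ and $\Phi_0$ is primitive, $\Phi_0(m_p)$ is a unit. So the local generators are the elements at which $\Phi_0$ is a unit. Formula \eqref{eqgamma} follows prime by prime from \eqref{eqdisc} with $m=m_p$.

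4. Apply Lemma \ref{lemglue} to $H=\Q\times F$, with $T\cong\Tr(\OO_L)/n\Z$. The conditions $R_i\Lambda_i'\subseteq\Lambda_i'$ hold because they hold locally. Hence $\OO_L$ is free if and only if $M$ is.
\end{proof}

\section{Hopf-Galois structures on cubic and quartic fields}\label{sechgs}

For $\beta\in L$, let $x_1,\dots,x_n$ be its conjugates and $s_1,\dots,s_n$ their elementary symmetric functions.

A cubic field has one structure, given by $N=A_3$. Here $F=\Q[x]/(x^2+3d_L)$, and Lagrange's formulas read
\begin{equation}\label{eqcubic}
\Phi(\beta)=s_1^2-3s_2,\qquad \alpha(\beta)=\tfrac12\left(2s_1^3-9s_1s_2+27s_3\pm3\sqrt{-3\,\disc(\beta)}\right).
\end{equation}
Thus $\Phi$ is the Hessian of the binary cubic form attached to $\OO_L$.

The regular subgroups of $S_4$ are the normal Klein group and the three cyclic groups of order $4$. The first gives a structure on every quartic field, which we call the \emph{Klein structure}. Its algebra $F$ is the cubic resolvent algebra of $L$, and
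\begin{equation}\label{eqklein}
\begin{split}
\Phi(\beta)&=(x_1+x_2-x_3-x_4)(x_1-x_2+x_3-x_4)(x_1-x_2-x_3+x_4)\\&=s_1^3-4s_1s_2+8s_3.
\end{split}
\end{equation}
The normalizer of $\langle(1\,3\,2\,4)\rangle$ is the stabilizer of the partition $\{1,2\},\{3,4\}$. So each quadratic subfield $E\subset L$ gives one \emph{cyclic structure} $H_E$, and there are no other structures. In particular, a quartic field with group $A_4$ or $S_4$ has only the Klein structure.

Suppose that $E$ corresponds to the partition above, and that $H$ is either the Klein structure or $H_E$. The idempotents $\frac12(1\pm(1\,2)(3\,4))$ give a decomposition $H=(\Q\times\Q)\times F'$, where the first factor acts on $E$ and the quadratic algebra $F'$ acts on $L/E$. Let $\Delta(\beta)=(x_1-x_2)^2\in E$, with conjugate $\Delta'(\beta)=(x_3-x_4)^2$. Then
\begin{equation}\label{eqq}
\Phi=(x_1+x_2-x_3-x_4)\,q,\qquad q=\begin{cases}\Delta-\Delta'&\text{for the Klein structure},\\ \Delta+\Delta'&\text{for }H_E,\end{cases}
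\end{equation}
and $q$ is a form on $L/E$ proportional to the norm of $F'$. These formulas show that, in all cases, $\Phi$ vanishes on every proper subfield of $L$.

\section{Cubic extensions of $\Q$}\label{seccubic}

\begin{teo}\label{teocubic}
Let $L$ be a cubic field. Then $\OO_L$ is $\A_H$-locally free, and it is $\A_H$-free if and only if $s_1^2-3s_2=\pm\gamma$ for some $\beta\in\OO_L$. The content $\gamma$ is $3^j$ times the product of the totally ramified primes $p\neq3$, where $j\in\{2,3\}$ if $3$ is totally ramified and $j=0$ otherwise.
\end{teo}
\begin{proof}
Local freeness has to be checked only at $3$. We use Lemma \ref{lemglue} with $\Lambda_2=M\otimes\Z_3$, which is free by Lemma \ref{lemtwo}. If $\Tr(\OO_L)=3\Z$, then $T=0$ and we are done. Otherwise, $\Lambda_2'$ is the sublattice of index $3$ on which $s_1\equiv0\pmod3$. As $\Phi\equiv s_1^2\pmod3$, it is stable by Lemma \ref{lemtwo}. The criterion for freeness is now Proposition \ref{probasic}.

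By the same proposition, only totally ramified primes divide $\gamma$. If $p\neq3$ is one of them, all characteristic polynomials are cubes modulo $p$, so $p\mid\gamma$. Since $v_p(d_L)=2$, \eqref{eqgamma} gives $p^2\nmid\gamma$. If $3$ is totally ramified, each class in $M$ has a representative with $s_1=0$ and $3\mid s_2$, so $9\mid\gamma$. Since $v_3(d_L)\leq5$, \eqref{eqgamma} gives $j\leq3$.
\end{proof}

\section{Quartic extensions of $\Q$}\label{secquartic}

\subsection{Local freeness}

\begin{teo}\label{teolocal}
Let $L$ be a quartic field.
\begin{itemize}
\item[1.] In the Klein structure, $\OO_L$ is locally free over its associated order.
\item[2.] In the cyclic structure $H_E$, local freeness fails if and only if $2\mid d_E$ and $2^8\nmid d_L$.
\end{itemize}
\end{teo}

The proof occupies this subsection. Only the prime $2$ matters, so we extend scalars to $W$ and keep the names $L$, $F$, $M$ and $E$ for the extended objects. Let $v$ be the valuation with $v(2)=1$, and let $I\subseteq S_4$ be the inertia group. As $I$ has a normal Sylow $2$-subgroup, it is $C_3$, $A_4$ or a $2$-group.

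If $I$ is $C_3$ or $A_4$, the structure is the Klein one and $F$ is a totally ramified cubic field with $v(d_F)=2$. By Lemma \ref{lemglue} for $H=K\times F$, it suffices to show that $M$ is free and that $M'=\{\beta\in M\mid s_1\equiv0\pmod 4\}$ is stable under its associated order.

\subsubsection*{Case 1: $I=C_3$}

We have $L=K\times K(\pi)$ with $\pi^3=2$, and $F\cong K(\pi)$. The resolvents of $m=(1,0)$ are all $1$, and those of $(0,z)$ with $\Tr(z)=0$ are the conjugates of $2z$. Therefore
$$M=(W+2\pi W+2\pi^2W)\cdot m=(W+2\OO_F)\cdot m,\qquad M'=(4W+2\pi W+2\pi^2W)\cdot m=2\pi\OO_F\cdot m.$$
Since $W+2\OO_F$ is a ring, $\OO_L$ is free.

\subsubsection*{Case 2: $I=A_4$}

The wild inertia group is the Klein group. It is a minimal normal subgroup, so it has a single ramification break $b$. This is also the break of a quadratic extension of $F$, whence $b\in\{1,3,5,6\}$. The tame quotient acts on the wild inertia group through the $b$-th power of a character of order $3$ \cite[Chapter IV, Proposition 9]{serre}, and it acts non-trivially. Thus $b\in\{1,5\}$. The representation of $I$ on $L^0$ is induced from a quadratic character of conductor exponent $b+1$, so $v(d_L)=2+(b+1)\in\{4,8\}$.

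Choose $m\in M$ with $v(\Phi(m))$ minimal. Then $M=\mathfrak a\cdot m$ with $\mathfrak a\subseteq\OO_F$, and \eqref{eqdisc} gives
\begin{equation}\label{eqlength}
v(\Phi(m))+\mathrm{length}_W(\OO_F/\mathfrak a)=1+\tfrac12v(d_L).
\end{equation}

If $v(d_L)=4$, then $\Tr(\OO_L)=2W$. Every class in $M$ has a representative in the maximal ideal of $\OO_L$. For it all $s_i$ are even, so $\Phi\equiv s_1^3\pmod{16}$. Now \eqref{eqlength} forces $v(\Phi(m))=3$ and $\mathfrak a=\OO_F$. Moreover $M'$ is the set where $v(\Phi)>3$, which is $\p_FM$.

If $v(d_L)=8$, then $\Tr(\OO_L)=4W$ and $M'=M$. For a representative of trace zero, $\Phi(\beta)=8s_3=\frac83\Tr(\beta^3)\in32W$. Again \eqref{eqlength} forces $\mathfrak a=\OO_F$. So $\OO_L$ is free in both situations.

\medskip

In the remaining cases $I$ is a $2$-group, so it preserves a partition into pairs and $L$ has a quadratic subalgebra $E$. For a cyclic structure we take the one that defines it, and for the Klein structure we may take any. We apply Lemma \ref{lemglue} to $H=(K\times K)\times F'$. Through the relative trace,
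$$\Lambda_1\cong\mathfrak t=\Tr_{L/E}(\OO_L),\qquad\Lambda_1'\cong2\OO_E,\qquad T\cong\mathfrak t/2\OO_E.$$
Also $\Lambda_2=\OO_L/\OO_E$, and $\Lambda_2'$ consists of the classes with relative trace in $2\OO_E$. Both $\Lambda_i$ are free by Lemma \ref{lemtwo}, so \emph{$\OO_L$ is free if $T=0$}.

Suppose that $T$ has length one. Then $\mathfrak t\neq\OO_E$, so $2\notin2\mathfrak t$ and $2\OO_E=W\cdot2+2\mathfrak t$. The element $2$ is killed by one factor of $K\times K$, so the norm form of $\Lambda_1$ vanishes at it, and $\Lambda_1'$ is stable. Hence \emph{if $T$ has length one, $\OO_L$ is free if and only if the primitive multiple $q_0$ of $q$ is even on $\Lambda_2'$}.

\subsubsection*{Case 3: $E=K\times K$}

Write $L=L_1\times L_2$. If both factors are split, then $\OO_L\cong W[N]$. If both are ramified, then $T=0$. If only $L_1$ is ramified, then $\mathfrak t=2W\times W$ and $T$ has length one. In this situation $\Delta\in4W$, so $q\equiv(x_3-x_4)^2\pmod 2$. This form is primitive, and it is even on $\Lambda_2'$, where $x_3+x_4$ is even. So $\OO_L$ is always free.

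\subsubsection*{Case 4: $E$ is ramified and $L=E\times E$}

For the Klein structure we use the subalgebra $K\times K$ instead, and Case 3 applies.

Consider the cyclic structure. Completing the square in an Eisenstein polynomial, we may write $\OO_E=W[\sqrt\delta]$ with $v(\delta)\in\{0,1\}$ and $v(d_E)=2+v(\delta)$. We have $\mathfrak t=\OO_E=W\oplus W\sqrt\delta$. Thus $R_1=W\times W$, and its image in $\mathrm{End}(T)$ has a non-trivial idempotent. On $\Lambda_2$, putting $x_1-x_2=x+y\sqrt\delta$, we find $q=2(x^2+\delta y^2)$. Hence $R_2\cong W[t]/(t^2+\delta)$ is a local ring. If $\OO_L$ were free, $R_1$ and $R_2$ would have the same image in $\mathrm{End}(T)$ by Lemma \ref{lemglue}. So $\OO_L$ is not free. Here $v(d_L)=2v(d_E)\leq6$.

\subsubsection*{Case 5: $E$ and $L/E$ are ramified}

Write $\OO_E=W[\sqrt\delta]$ as above, and $\OO_L=\OO_E[\Pi]$ with $\Pi$ a root of an Eisenstein polynomial $x^2-b_1x+b_0$. Then $\mathfrak t=(2,b_1)$. If $2\mid b_1$, then $T=0$ and $\OO_L$ is free. In that situation $4\mid b_1^2-4b_0$, so $v(d_L)\geq8$.

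Otherwise $b_1$ is a uniformizer of $E$, the module $T=\p_E/2\OO_E$ has length one, and $v(d_L)=2v(d_E)+2$. Sending the class of $z\Pi$ to $zb_1$, we identify $\Lambda_2$ with $\p_E$ and $\Lambda_2'$ with $2\OO_E=W\cdot2+2\p_E$. Under this identification
$$\Delta(z)=\kappa z^2,\qquad \kappa=1+2\varpi,\qquad\varpi=-2b_0/b_1^2.$$
Since $\varpi$ is a uniformizer of $E$, it generates $\OO_E$ as a $W$-algebra. Therefore $\kappa=\kappa_0+\kappa_1\sqrt\delta$ with $v(\kappa_0)=0$ and $v(\kappa_1)=1$. After rescaling, $q(z)$ is the coefficient of $\sqrt\delta$ in $\kappa z^2$ for the Klein structure, and the coefficient of $1$ for the cyclic one. We must decide whether $q_0(2)$ is even.

Take the basis $2,\pi$ of $\p_E$, where $\pi=\sqrt\delta$ if $v(\delta)=1$, and $\pi=c+\sqrt\delta$ with $c^2\equiv\delta\pmod2$ if $v(\delta)=0$. For the cyclic structure $E$ is defined over $\Q$, so when $v(\delta)=0$ we may take $\delta\in\Z$, $\delta\equiv3\pmod4$ and $c=1$. We obtain:

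\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Structure&$v(\delta)$&$q(2)$&$v(q(2))$&$q(\pi)$&$v(q(\pi))$\\ \hline
Klein&$1$&$4\kappa_1$&$3$&$\delta\kappa_1$&$2$\\ \hline
Klein&$0$&$4\kappa_1$&$3$&$2c\kappa_0+(c^2+\delta)\kappa_1$&$1$\\ \hline
Cyclic&$1$&$4\kappa_0$&$2$&$\delta\kappa_0$&$1$\\ \hline
Cyclic&$0$&$4\kappa_0$&$2$&$(1+\delta)\kappa_0+2\delta\kappa_1$&$\geq2$\\ \hline
\end{tabular}
\end{center}

In the first three rows $v(q(2))>v(q(\pi))$, so $q_0(2)$ is even and $\OO_L$ is free. In the last row the coefficient of $xy$ in $q(2x+\pi y)$ is also a multiple of $4$, so $q_0(2)$ is a unit and $\OO_L$ is not free. In the last two rows $v(d_L)$ is $8$ and $6$ respectively. This completes the proof of Theorem \ref{teolocal}.\qed

\subsection{Characterization of the freeness}

\begin{teo}\label{teoglobal}
Let $H$ be a Hopf-Galois structure on a quartic field $L$, and exclude the exception in Theorem \ref{teolocal}. The following are equivalent:
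\begin{itemize}
\item[1.] $\OO_L$ is $\A_H$-free.
\item[2.] The ternary cubic form $\Phi_0$ represents $1$.
\end{itemize}
If $L$ has a quadratic subfield $E$ and $H$ is the Klein structure or $H_E$, they are also equivalent to:
\begin{itemize}
\item[3.] The primitive binary form on $\OO_L/\OO_E$ proportional to $q$ represents $1$ or $-1$.
\end{itemize}
\end{teo}
\begin{proof}
As $\Phi_0$ has odd degree, Proposition \ref{probasic} shows that 1 and 2 are both equivalent to the freeness of $M$. For 3, apply Lemma \ref{lemglue} to the locally free lattice $M$ and to $F=\Q\times F'$. Here $\Lambda_1'=\OO_E/\Z$ has rank one and $2\Lambda_1\subseteq\Lambda_1'$, so $|T|\leq2$. Hence $M$ is free if and only if $\Lambda_2=\OO_L/\OO_E$ is. As in Proposition \ref{probasic}, this means that its primitive norm form represents $\pm1$.
\end{proof}

\begin{rmk}\normalfont
For Galois $L$, condition 3 gives the Pell equations of \cite{truman12} and \cite{gilrio}. For instance, let $d=b^2+c^2$ be even and square-free, and let $L=\Q(z)$ with $z=\sqrt{d+b\sqrt d}$. With $w=\sqrt{d-b\sqrt d}$, the form $q(xz+yw)$ is proportional to $bx^2+2cxy-by^2$, as found in \cite{gilrio}. The biquadratic structures shown there to be never free are instances of the exception in Theorem \ref{teolocal}.
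\end{rmk}

\section{The connection with units}\label{secunits}

We now reverse the point of view: we start from $F$ and use its units to construct $L$.

\subsection{Complex cubic fields}

Let $d>1$ be a fundamental discriminant. Let $\varepsilon$ be the fundamental unit of $\Q(\sqrt d)$, with conjugate $\varepsilon'$, trace $t$ and norm $\nu$. Using real cube roots, put
$$\theta_d=\varepsilon^{1/3}+\varepsilon'^{1/3},\qquad L_d=\Q(\theta_d),\qquad\text{so that}\quad\theta_d^3-3\nu\theta_d-t=0.$$
These fields are familiar from Scholz's reflection theorem \cite{scholz}. The polynomial has discriminant $-27(t^2-4\nu)<0$, and its real root $\theta_d$ is irrational because $\varepsilon$ is not a cube. So $L_d$ is a complex cubic field with $F=\Q(\sqrt d)$. The resolvents of $\theta_d$ are $3\varepsilon^{1/3}$ and $3\varepsilon'^{1/3}$.

\begin{pro}\label{propell}
The complex cubic fields such that $\OO_L$ is $\A_H$-free and $\gamma$ is a square are exactly the fields $L_d$. The discriminant of $L_d$ is $-27d$, or else it is the fundamental discriminant of $\Q(\sqrt{-3d})$.
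\end{pro}
\begin{proof}
Let $L=L_d$. Since $\Phi(\theta_d)=9\nu$, Theorem \ref{teocubic} gives $\gamma\in\{1,9\}$. If $\gamma=9$, then $\theta_d$ generates $M$ and $\OO_L$ is free. By \eqref{eqres} we have $\OO_F\cdot\theta_d\subset\OO_L$, so $R=\OO_F$, and \eqref{eqgamma} gives $d_L=-27d$.

If $\gamma=1$, no prime is totally ramified, so $d_L$ is a fundamental discriminant. By \eqref{eqgamma}, $R$ has discriminant $-3d_L$. Thus either $R=\OO_F$, or $3\nmid d$ and $R=\Z+3\OO_F$. Write $M=\mathfrak a\cdot m$ with $m=\theta_d/3$ and $\mathfrak a$ an invertible ideal of $R$. The resolvents of $m$ are units, and so are those of any local generator of $M$. Hence $\mathfrak a\OO_F=\OO_F$. The kernel of $\mathrm{Pic}(R)\to\mathrm{Pic}(\OO_F)$ is trivial or a quotient of $(\OO_F/3)^\times/\{\pm1\}$ with $3$ unramified, so $\mathfrak a^4$ is principal.

On the other hand, \eqref{eqcubic} shows that $\alpha(M)\subseteq R$, so $\alpha$ sends local generators of $M$ to local units of $R$. This gives $\mathfrak a^3\alpha(m)=R$, which is Eisenstein's observation on the class of a Hessian. Therefore $\mathfrak a$ is principal and $\OO_L$ is free.

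Conversely, let $L$ be complex and free with $\gamma$ a square. Then $\gamma\in\{1,9\}$ by Theorem \ref{teocubic}. Choose $\beta\in\OO_L$ with $\Phi(\beta)=\pm\gamma$. Put $\theta=3\beta-\Tr(\beta)$ if $\gamma=1$, and $\theta=\beta-\Tr(\beta)/3$ if $\gamma=9$. Then $\theta$ is integral, with trace zero and $\Phi(\theta)=\pm9$. So $\theta^3-3\nu\theta-t=0$ for some $\nu=\pm1$ and $t\in\Z$. In the real embedding $\theta=u^{1/3}+u'^{1/3}$, where $u,u'$ are the real roots of $x^2-tx+\nu$. As $\theta\notin\Q$, the unit $u$ generates a real quadratic field $\Q(\sqrt d)$ and is not a cube in it. Exchanging $u$ and $u'$ if necessary, $u=f^3\varepsilon$ with $f\in\Q(\sqrt d)$. By \eqref{eqres}, $\theta=f\cdot\theta_d\in L_d$.
\end{proof}

\subsection{Quartic fields}

Let $F$ be an \'etale cubic algebra, and let $u\in\OO_F^\times$ have norm $1$ and conjugates $u_1,u_2,u_3$. Choose square roots $a_i$ of $u_i$ with $a_1a_2a_3=1$, and put $\theta=a_1+a_2+a_3$. The group $\Gamma$ permutes the four sums obtained from $\theta$ by an even number of sign changes. If $\theta$ has degree $4$, then $L_u=\Q(\theta)$ has cubic resolvent algebra $F$, and in the Klein structure the resolvents of $\theta$ are $4a_1,4a_2,4a_3$.

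\begin{pro}\label{prounit}
Assume that $d_F$ is odd and that $L=L_u$ has degree $4$. Then $\OO_L$ is free over its associated order in the Klein structure, and $|d_L|\leq64|d_F|$.
\end{pro}
\begin{proof}
The group $(\OO_F/2)^\times$ has order $1$, $3$ or $7$. Replacing $\theta$ by $u^{10}\cdot\theta$ replaces $u$ by $u^{21}$, so we may assume that $u\equiv1\pmod2$. Since $a_3=a_1a_2u_3$,
\begin{equation}\label{eqtheta}
1+\theta=(1+a_1)(1+a_2)+a_1a_2(u_3-1).
\end{equation}
Each $(1+a_i)^2=1+u_i+2a_i$ is divisible by $2$. Hence $\beta=(1+\theta)/2$ is integral, and $\Phi(\beta)=8$. The lattice $\Z+\Z\beta+\OO_F\cdot\theta\subseteq\OO_L$ has image $(\Z+2\OO_F)\cdot\beta$ in $L^0$. By \eqref{eqdisc} its discriminant is $\pm64d_F$, which proves the bound.

Suppose that $u\equiv1\pmod4$. Then $(1+a_i)/2$ is integral, and so is $(1+\theta)/4$ by \eqref{eqtheta}. The value of $\Phi$ at this element is $1$, so $\OO_L$ is free by Theorem \ref{teoglobal}.

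Suppose that $u\not\equiv1\pmod4$. Then $u$ is not a square modulo $4$: as $\OO_F/2$ is reduced, $w^2\equiv1\pmod2$ implies $w\equiv1\pmod 2$, and so $w^2\equiv1\pmod4$. Therefore $F(\sqrt u)/F$ is ramified over $2$, and the inertia group of $L$ at $2$ is non-trivial. It lies in the Klein group because $d_F$ is odd. So all ramification indices over $2$ are even, and $\Tr(\OO_L)\subseteq2\Z$. By \eqref{eqklein}, $8\mid\gamma$. Hence $\Phi(\beta)=\gamma$ and $\OO_L$ is free.
\end{proof}

\subsection{Fields of prime degree}

Let $\ell$ be an odd prime. A field of degree $\ell$ with Galois group $\F_\ell\rtimes C_r$ has a unique Hopf-Galois structure, given by the translations (see \cite{childsbook}).

\begin{pro}\label{proprime}
Let $\rho\colon\Gamma\to\F_\ell^\times$ be an odd character of order $r$, unramified at $\ell$. There is a field $L$ of degree $\ell$ with Galois group $\F_\ell\rtimes C_r$ such that $\Gamma$ acts on $N$ through $\rho$, the ring $\OO_L$ is $\A_H$-free, and $|d_L|\leq\ell^\ell|d_F|$.
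\end{pro}
\begin{proof}
Let $N=\F_\ell(\rho)$. The group $\Gamma$ acts on its characters through $\psi=\omega\rho^{-1}$, where $\omega$ is the cyclotomic character modulo $\ell$. Now $\psi$ is even, and it is surjective on inertia at $\ell$. So $F$ is a totally real cyclic field of degree $\ell-1$, totally ramified at $\ell$, and $v_\ell(d_F)=\ell-2$.

By restriction and Kummer theory, $H^1(\Gamma,N)$ is the $\psi$-eigenspace of $F^\times/F^{\times\ell}$. By the unit theorem, every non-trivial character of $\mathrm{Gal}(F/\Q)$ occurs in $\OO_F^\times\otimes\Z_\ell$. Thus the eigenspace contains the non-trivial class of a unit $u$. After raising $u$ to the power $\ell-1$, we may assume that it is $1$ modulo the prime over $\ell$. The corresponding $N$-torsor $\Omega$ has no fixed point. So it is the set of embeddings of a field $L$ with the required Galois group. Normalizing the sign of the cohomology class, we have $\alpha(m)=u$ for some $m\in L^0$.

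The resolvents of $m$ are units. By \eqref{eqres}, $\Lambda=\Z\oplus\ell\OO_F\cdot m$ is contained in $\OO_L$, and by \eqref{eqdisc} its discriminant is $\pm\ell^\ell d_F$. As integral elements have integral resolvents, $\Lambda$ and $\OO_L$ agree at every prime $p\neq\ell$. At $\ell$, inertia acts on $\Omega$ by translations, and we distinguish two cases.

If it acts non-trivially, $L\otimes K$ is a wildly ramified cyclic extension of degree $\ell$. Then $v_\ell(d_L)\geq2\ell-2=v_\ell(\disc(\Lambda))$. So $\OO_L=\Lambda$, which is free over $\Z\times\OO_F$.

If it acts trivially, $\OO_L\otimes W$ is free over $W[N]$ on the characteristic function $1_\iota$, all of whose resolvents are $1$. Let $\beta=\frac1\ell+m$ and write $\beta=h\cdot1_\iota$ with $h\in K[N]=K\times K(\zeta_\ell)$. The first component of $h$ is $1$. The second is an $\ell$-th root of a conjugate of $u$, so it is $1$ modulo $1-\zeta_\ell$. As $W[N]$ consists of the integral pairs that are congruent modulo $1-\zeta_\ell$, we get $h\in W[N]^\times$. So $\beta$ generates $\OO_L$ at $\ell$. At the other primes it generates $\Lambda$, and hence $\OO_L=\A_H\cdot\beta$.
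\end{proof}

\section{The number of fields with free ring of integers}\label{seccount}

We call a field \emph{free} if $\OO_L$ is $\A_H$-free in at least one of its Hopf-Galois structures. Fields are counted up to isomorphism and, unless otherwise stated, ordered by $|d_L|$. Lower and upper bounds for proportions refer to lower and upper densities.

\subsection{Counting tools}

The following theorem is \cite[Theorem 1.3]{bhargavasieve}, which extends \cite{dh} and \cite{bhargava}.

\begin{teo}[Davenport--Heilbronn, Bhargava]\label{teomass}
Let $n\in\{3,4\}$. For each place $p$, let $\Sigma_p$ be a non-empty set of \'etale $\Q_p$-algebras of degree $n$ which, for large $p$, contains all those with discriminant not divisible by $p^2$. The number of $S_n$-fields of degree $n$ with $|d_L|\leq X$ and completions in the sets $\Sigma_p$ is asymptotic to
$$X\sum_{A\in\Sigma_\infty}\frac1{2|\mathrm{Aut}\,A|}\ \prod_p\Bigl(1-\frac1p\Bigr)\sum_{A\in\Sigma_p}\frac{p^{-v_p(d_A)}}{|\mathrm{Aut}\,A|}.$$
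\end{teo}

The constant is positive. For $n=3$ the unrestricted local sum is $1+p^{-1}+p^{-2}$, to which unramified algebras contribute $1$. So there are $\sim X/12\zeta(3)$ totally real and $\sim X/4\zeta(3)$ complex cubic fields, and in each case $4/7$ of them have odd discriminant. For $n=4$ and $4$, $2$ or $0$ real places, the constants are $P/48$, $P/8$ and $P/16$, where $P=\prod_p(1+p^{-2}-p^{-3}-p^{-4})<1.22$.

For a cubic field $F$, let $h_2$ and $h_2^+$ be the orders of the $2$-torsion subgroups of its class group and its narrow class group. By a theorem of Armitage and Fr\"ohlich \cite{af}, $h_2^+\in\{h_2,2h_2\}$. We also need \cite[Theorems 1 and 2]{bv}.

\begin{teo}[Bhargava--Varma]\label{teobv}
In any family of cubic fields defined by local conditions as in Theorem \ref{teomass}, the averages of $h_2$ and $h_2^+$ over totally real fields are $5/4$ and $2$, and the average of $h_2$ over complex fields is $3/2$.
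\end{teo}

Our upper bounds come from the next lemma.

\begin{lema}\label{lemsieve}
Consider the fields of degree $n\in\{3,4\}$ that have a structure $H$ with these properties: $\OO_L$ is $\A_H$-free; $F$ is $F'$ or $\Q\times F'$ for a quadratic algebra $F'$; and some non-square integer $a$ dividing $\gamma^2$ is a norm from $F'$. The number of these fields with $|d_L|\leq X$ is $O(X/\sqrt{\log X})$.
\end{lema}
\begin{proof}
First fix $F$ and $\gamma$. If $m$ generates $M$, then $\alpha(m)\in\OO_F$ has norm $\pm\gamma^e$. There are $\ll\gamma^{o(1)}$ ideals of that norm, uniformly in $F$, and $\OO_F^\times/\OO_F^{\times e}$ has bounded order. Multiplying $m$ by a unit of $\OO_F$, we may therefore assume that $\alpha(m)$ lies in a fixed set of $\ll\gamma^{o(1)}$ elements. By \eqref{eqres}, $\alpha(m)$ determines the number $m(\iota)$ up to $e^{n-1}$ choices. Also $L=\Q(m)$, because $\Phi(m)\neq0$. So $\ll\gamma^{o(1)}$ fields have the given invariants.

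Let $w$ be the product of the primes $p\nmid n$ dividing $\gamma^2$. By Proposition \ref{probasic}, all primes of $L$ over such a $p$ are ramified, so $w^2\mid d_L$. The exponents of the primes in $d_L$ are bounded, and by \eqref{eqgamma} so are those in $\gamma^2$ and $d_F$. Hence $\gamma\leq(nw)^{O(1)}$. Given $w$, there are $\ll w^{o(1)}$ choices for $\gamma$, for $a$, for the sign of $d_F$, and for the part of $d_F$ supported on the primes dividing $nw$.

The remaining part $d_0$ of $|d_F|$ divides $d_L/w^2$, so $d_0\leq Y=X/w^2$. An odd prime $p\mid d_0$ ramifies in $F'$ and does not divide the norm $a$, so $\left(\frac ap\right)=1$. By the upper bound sieve, the number of possible $d_0$ is
$$\ll Y\prod_{p\leq Y,\ (\frac{4a}p)=-1}\Bigl(1-\frac1p\Bigr)\ll\frac{Y\log(4|a|)}{\sqrt{\log 2Y}}.$$
The last step uses Mertens' theorem and the bound $L(s,(\frac{4a}\cdot))\ll\log(4|a|)$ for $s>1$, which holds because $a$ is not a square. The total is
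$$\ll\sum_{w\leq\sqrt X}\frac{Xw^{-2+o(1)}}{\sqrt{\log(2X/w^2)}}\ll\frac X{\sqrt{\log X}}.\qedhere$$
\end{proof}

\subsection{Cubic fields}

\begin{teo}\label{teocomplex}
\begin{itemize}
\item[1.] All but $O(X/\sqrt{\log X})$ of the free complex cubic fields with $|d_L|\leq X$ are of the form $L_d$.
\item[2.] The proportion of complex cubic fields that are free is at least $\frac{4\zeta(3)}{9\pi^2}>0.054$ and at most $\frac{58\zeta(3)}{9\pi^2}<0.785$.
\item[3.] If complex cubic fields are ordered by the prime-to-$3$ part of $|d_L|$, the free ones have density $\frac{26\zeta(3)}{9\pi^2}=0.3518\dots$
\end{itemize}
\end{teo}
\begin{proof}
1. For the other free fields $\gamma$ is not a square, by Proposition \ref{propell}. If $m$ generates $M$, then $a=\Phi(m)=\pm\gamma$ is the norm of $\alpha(m)/a$. So Lemma \ref{lemsieve} applies.

2. There are $\sim3Y/\pi^2$ positive fundamental discriminants up to $Y$, and $L_d$ determines $d$. Those with $d\leq X/27$ give $\sim X/9\pi^2$ free fields with $|d_L|\leq X$. Every other $L_d$ in this range has fundamental discriminant, and by Theorem \ref{teomass} there are $\sim3X/2\pi^2$ such complex cubic fields in all. Dividing by $X/4\zeta(3)$ gives both bounds.

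3. The prime-to-$3$ parts of $d$ and $|d_{L_d}|$ agree, and one quarter of the fundamental discriminants are divisible by $3$. Since $v_3(d_L)\leq5$, part 1 still applies, and the number of free fields is $\sim\frac3{\pi^2}(\frac34X+\frac14\cdot3X)=9X/2\pi^2$.

For the total number, the local sum $13/9$ at $3$ in Theorem \ref{teomass} is replaced by $\sum_A|\mathrm{Aut}\,A|^{-1}$. The unramified algebras contribute $1$ to this sum, and the partially ramified ones contribute $1$. The three cyclic and six non-normal totally ramified cubic extensions of $\Q_3$ contribute $7$. So the total number is $\sim\frac{81}{13}\cdot X/4\zeta(3)$, and the quotient is as stated.
\end{proof}

\begin{rmk}\normalfont
By part 1, the density for the ordering by discriminant depends only on how often $3$ is totally ramified in $L_d$. This is a question about the distribution of fundamental units modulo a power of $3$, and we do not answer it.
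\end{rmk}

\begin{teo}\label{teoreal}
The number of free totally real cubic fields with $d_L\leq X$ is $\asymp X^{1/2}\log X$.
\end{teo}
\begin{proof}
Here $F$ is imaginary quadratic and $\Phi$ is positive definite. Let $m$ generate $M$, and put $\xi=\alpha(m)/\gamma$. It has norm $\gamma$, and by \eqref{eqcubic} it is irrational with trace $(2s_1^3-9s_1s_2+27s_3)/\gamma$. The numerator vanishes modulo every totally ramified prime, and it is divisible by $27$ if $3\mid s_1$. So $\xi\in\OO_F$ by Theorem \ref{teocubic}.

As in Lemma \ref{lemsieve}, $\alpha(m)=\Nm(\xi)\xi$ determines $L$ up to boundedly many choices. Moreover $|d_F|\Nm(\xi)^2\leq3X$ by \eqref{eqgamma}. There are $\ll Y/\sqrt{|d_F|}$ elements of $\OO_F\setminus\Z$ with norm at most $Y$. Thus the number of free fields is $\ll\sum_{|d_F|\leq3X}X^{1/2}/|d_F|\ll X^{1/2}\log X$.

For the lower bound, call a triple $(a,b,c)$ of positive integers \emph{good} if it is congruent to $(5,1,3)$ modulo $9$, both $c$ and $k=a^2+cb^2$ are square-free, and $\gcd(k,2a)=1$. Let $\theta$ be a root of
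$$x^3-3kx-2ak.$$
This polynomial has discriminant $108k^2b^2c$. It is Eisenstein at each prime dividing $k$, and it becomes Eisenstein at $3$ after the substitution $x\mapsto x+1$. So $L=\Q(\theta)$ is totally real, $F=\Q(\sqrt{-c})$ and $9k\mid\gamma$. As $\Phi(\theta)=9k$, we conclude that $\gamma=9k$ and that $\theta$ generates $M$. The lattice $M$ has at most six generators, so each field comes from at most six good triples. Since $R$ is maximal away from $3$ and $v_3(d_L)\leq5$, \eqref{eqgamma} gives $d_L\ll k^2c$.

Let $C$ be a power of $2$ between $X^{1/10}$ and $X^{1/5}$. Put $A=\lambda(X/C)^{1/4}$ and $B=A/\sqrt C$, where $\lambda$ is a small constant. The box $[A,2A)\times[B,2B)\times[C,2C)$ has volume $\lambda^2X^{1/2}$, and its good triples give fields with $d_L\leq X$. The conditions at a prime $p$ have a positive density $1-O(p^{-2})$.

For $z>3$, the triples in the box with $p^2\mid c$ or $p\mid\gcd(a,bc)$ for some $p>z$ number $\ll ABC/z$. If $p^2\mid k$ and $p\nmid bc$, then $p\leq4A$, and given $b$ and $c$ there are at most two classes for $a$ modulo $p^2$. Over all $p>z$ this excludes
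$$\ll BC\sum_{z<p\leq4A}\Bigl(\frac A{p^2}+1\Bigr)\ll ABC\Bigl(\frac1z+\frac1{\log A}\Bigr)$$
triples. Taking $z$ large and fixed, we find $\gg X^{1/2}$ good triples in each of $\gg\log X$ disjoint boxes.
\end{proof}

\subsection{Quartic fields}

Let $F$ be a non-normal cubic field. We use the classical Kummer description of quartic fields (see \cite{heilbronn} and \cite[Theorem 2.2]{ct}). The map sending $L$ to the class of $\alpha=\alpha(m)$, for any $m$ with $\Phi(m)\ne0$, is a bijection from the $S_4$-quartic fields with resolvent $F$ to the non-trivial classes of square norm in $F^\times/F^{\times2}$. The quotient $d_L/d_F$ is a square, equal to the norm of the discriminant of $F(\sqrt\alpha)/F$. If $F$ is complex, $L$ has two real places. If $F$ is totally real, then $L$ is totally real when $\alpha$ is totally positive, and totally complex otherwise.

\begin{teo}\label{teoS4}
\begin{itemize}
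\item[1.] For each signature, a positive proportion of quartic fields are free. Among the $S_4$-quartic fields of that signature, the proportion is at least $1/(56\zeta(3)P)>0.012$.
\item[2.] At least one third of the totally complex quartic fields with square-free discriminant are free.
\end{itemize}
\end{teo}
\begin{proof}
1. Let $F$ run through the non-normal cubic fields with $d_F$ odd and $|d_F|\leq X/64$. By Proposition \ref{prounit}, each non-trivial class modulo squares of units of norm $1$ gives a free field with $|d_L|\leq X$. All these fields are distinct.

A complex $F$ has one such class. This gives $\sim\frac47\cdot\frac{X}{64\cdot4\zeta(3)}$ free fields with two real places.

A totally real $F$ has three such classes. The group $U^+$ of totally positive units modulo squares has the same order as the kernel of the map from the narrow class group to the class group, which is an elementary abelian $2$-group. So $|U^+|\leq h_2^+$, and $U^+\neq1$ whenever $h_2^+\neq h_2$. We now argue as in \cite{bv}. By Theorem \ref{teobv} the average of $(h_2^+-h_2)-(h_2-1)$ is $1/2$. This quantity is $1$ if $h_2^+\neq h_2$, and at most $0$ otherwise. Hence at least half of the fields $F$ give a totally real free field. Also, at least $3/4$ of them have $h_2=1$, hence $|U^+|\leq2$, and each of these gives at least two totally complex free fields.

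The number of totally real $F$ is $\sim\frac47\cdot\frac X{64\cdot12\zeta(3)}$. Dividing the three counts by $PX/8$, $PX/48$ and $PX/16$ respectively, we obtain the stated constant each time. Since there are $O(X)$ quartic fields in total \cite{bhargava,cdo}, the proportion among all of them is positive too.

2. A quartic field with square-free discriminant has group $S_4$, since its Galois group is generated by its inertia groups, and so by transpositions. These fields correspond to the pairs with $d_F$ square-free and $F(\sqrt\alpha)/F$ unramified at all finite primes. For such an extension the norm condition is automatic. Indeed, $\alpha$ can be chosen prime to $2$ and a square modulo $4$, so its norm is $1$ modulo $4$, and this norm is a square up to sign.

By class field theory, a totally real $F$ with square-free discriminant therefore gives $h_2^+-h_2$ totally complex fields, all of discriminant $d_F$. The average of this number is $3/4$. The ideal $(\alpha)$ is a square, so if $h_2=1$ then $\alpha$ is a unit modulo squares, and $L$ is free by Proposition \ref{prounit}. If $h_2>1$, then $h_2^+-h_2\leq h_2\leq2(h_2-1)$, so these $F$ contribute at most $1/2$ to the average. The free fields contribute at least $1/4$, which is one third of $3/4$.
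\end{proof}

There are $\asymp X$ dihedral quartic fields with $|d_L|\leq X$ \cite{cdo}. Each of them has two Hopf-Galois structures, but almost all are free in neither.

\begin{teo}\label{teoD4}
The number of free $D_4$-quartic fields with $|d_L|\leq X$ is $\asymp X/\sqrt{\log X}$.
\end{teo}
\begin{proof}
Write $L=E(\sqrt{\Delta_0})$. For the upper bound we apply Lemma \ref{lemsieve} with $a=d_E$. The linear factor in \eqref{eqq} takes values in $\sqrt{d_E}\,\Z$, so $d_E\mid\gamma^2$. Identifying $L/E$ with $E$, the form $q$ is proportional to $\Tr(\Delta_0z^2/\sqrt{d_E})$ or to $\Tr(\Delta_0z^2)$. So the discriminant of $F'$ is, modulo squares, $\Nm(\Delta_0)$ or $-d_E\Nm(\Delta_0)$. Both numbers are norms from $E$. By the symmetry of the Hilbert symbol, $d_E$ is a norm from $F'$.

For the lower bound, Fouvry and Kl\"uners \cite{fk} proved that there are $\gg Y/\sqrt{\log Y}$ odd fundamental discriminants $1<d\leq Y$ whose fundamental unit $\varepsilon$ has norm $-1$. For each of them, take $F=\Q\times\Q(\sqrt d)$ and $u=(-1,\varepsilon)$. The conjugates of $u$ are distinct, and $-1$ and $\varepsilon$ are independent modulo squares in $\Q(\sqrt d)$. Hence $L_u$ is a quartic field with resolvent algebra $F$ and Galois group of order $8$. By Proposition \ref{prounit} it is free, with $|d_L|\leq64d$.
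\end{proof}

\subsection{Fields of prime degree}

\begin{teo}\label{teoprime}
Let $\ell$ be an odd prime and $r$ an even divisor of $\ell-1$. There are $\gg X^{2/(\ell-1)}$ free fields of degree $\ell$ with Galois group $\F_\ell\rtimes C_r$ and $|d_L|\leq X$.
\end{teo}
\begin{proof}
Fix a character $\rho_0\colon\Gamma\to\F_\ell^\times$ of order $r$ and prime conductor $p_0\neq\ell$. For each fundamental discriminant $d$ prime to $\ell p_0$ and of the appropriate sign, $\rho=\rho_0\cdot(\frac d\cdot)$ is odd, of order $r$ and unramified at $\ell$. The conductor-discriminant formula gives $|d_F|\ll|d|^{(\ell-1)/2}$. Now apply Proposition \ref{proprime}, noting that $L$ determines $\rho$.
\end{proof}

The elements of least index in $\F_\ell\rtimes C_r$ are the involutions. They have index $(\ell-1)/2$ and form one conjugacy class. So Malle's conjecture predicts $\asymp X^{2/(\ell-1)}$ fields in total, and under that conjecture a positive proportion of them are free.

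\subsection{Summary of results}

The following table compares the number of fields with $|d_L|\leq X$ with the number of free ones.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
Family&All fields&Free fields\\ \hline
Cubic, complex&$\asymp X$&$\asymp X$\\ \hline
Cubic, totally real&$\asymp X$&$\asymp X^{1/2}\log X$\\ \hline
Quartic, $S_4$, any given signature&$\asymp X$&$\asymp X$\\ \hline
Quartic, $D_4$&$\asymp X$&$\asymp X/\sqrt{\log X}$\\ \hline
Degree $\ell$, $\F_\ell\rtimes C_r$, $r$ even&$\asymp X^{2/(\ell-1)}$ (conjectured)&$\gg X^{2/(\ell-1)}$\\ \hline
\end{tabular}
\end{center}

\section{Locally free extensions that are not free}\label{secnotfree}

Every cubic field is locally free. By Theorems \ref{teocomplex} and \ref{teoreal}, more than $21\%$ of the complex ones and almost all the totally real ones are not free. We finish with the corresponding statements for $S_4$-quartic fields, which are all locally free by Theorem \ref{teolocal}.

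\begin{pro}
For each signature, a positive proportion of quartic fields are locally free but not free.
\end{pro}
\begin{proof}
Consider the $S_4$-fields of the given signature with
$$L\otimes\Q_3\cong\Q_3(3^{1/4}),\qquad L\otimes\Q_7\cong\Q_7\times\Q_7(7^{1/3}),$$
and $p^2\nmid d_L$ for all other primes. They have positive proportion by Theorem \ref{teomass}. By Proposition \ref{probasic}, $\gamma$ is a power of $3$ and $R$ is maximal at $3$. Inertia at $3$ is generated by a $4$-cycle, so $v_3(d_L)=3$ and $v_3(d_F)=1$. Now \eqref{eqgamma} gives $\gamma=3$.

Modulo a prime over $7$, the conjugates of $\beta\in\OO_L$ reduce to $x,y,y,y$ with $x,y\in\F_7$. Thus $\Phi(\beta)\equiv(x-y)^3\in\{0,\pm1\}\pmod7$. So $\Phi$ does not represent $\pm3$, and $L$ is not free.
\end{proof}

In the next family the units account for all free fields, and the densities can be computed exactly.

\begin{teo}\label{teoexact}
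Consider the $S_4$-quartic fields whose discriminant has square-free odd part and in whose cubic resolvent field $2$ is inert. Order them by the odd part of $|d_L|$. The free ones have density $3/4$ among those of positive discriminant, and $1/2$ among those of negative discriminant.
\end{teo}
\begin{proof}
These fields correspond to the pairs $(F,\alpha)$ in which $d_F$ is square-free, $2$ is inert in $F$, and $\alpha$ is a non-trivial class of square norm with even valuation at all odd primes. The odd part of $|d_L|$ is $|d_F|$. As $2$ is inert and the norm is a square, the valuation at $2$ is even as well, so $(\alpha)=\mathfrak c^2$.

Together with the trivial class, these classes form a group. The map $\alpha\mapsto[\mathfrak c]$ sends it onto the $2$-torsion of the class group, and the kernel is formed by the classes of units of norm $1$. So $F$ gives $4h_2-1$ fields if it is totally real, and $2h_2-1$ if it is complex. By Theorem \ref{teobv}, the averages are $4$ and $2$.

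The non-trivial unit classes, of which there are $3$ and $1$ respectively, give free fields by Proposition \ref{prounit}. Conversely, let $m$ generate $M$. By \eqref{eqgamma}, $\gamma$ is a power of $2$, and $\alpha(m)\in\OO_F$ has norm $\gamma^2$. So $\alpha(m)$ is an even power of $2$ times a unit. Hence there are no other free fields, and the densities are $3/4$ and $1/2$.
\end{proof}

\end{document}
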